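\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\AU{\mathcal U}
\def\FF{\mathcal F}
\def\CC{\mathcal C}
\def\LL{\mathcal L}
\def\HL{\mathcal M}
\def\MM{\mathbb M^{m\times d}}
\def\dx{\,dx}
\def\dy{\,dy}
\def\hPsi{\widehat\Psi}
\def\gto{\xrightarrow{\ \Gamma\ }}

\title{The closure theorem for $\Gamma$-convergence\\ under general convex growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask under which growth conditions the $\Gamma$-limits of integral functionals are stable under perturbations that are small in the mean. The closure theorem of Braides, Dal Maso and Le Bris covers the growth $|\xi|^p$ with $p>1$. We replace this power by a finite coercive convex function $\Phi$, with no doubling condition and no polynomial bound. For scalar problems, and for systems with radial $\Phi$, we prove that the theorem holds if and only if $\Phi$ is superlinear. It also holds for all systems with superlinear $\Phi$ in dimension $d\le2$, and in any dimension if $\Phi$ dominates a power greater than $d-1$. The proof rests on a new Lipschitz truncation, which also yields compactness and homogenization results for non-convex integrands. Finally, we show that for systems in high dimension superlinearity is not enough: stability fails when $\Phi$ is a suitable convex polynomial of degree four.
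\end{abstract}

\section{Introduction}
A model for the problems treated in this article is the energy
\begin{equation}\label{model}
\int_D\Big(a_0\Big(\frac x\e\Big)+\widetilde a\Big(\frac x\e\Big)\Big)\Phi(\nabla u)\dx,
\qquad u\colon D\subset\R^d\to\R^m,
\end{equation}
where $a_0$ is periodic, $a_0$ and $a_0+\widetilde a$ lie between two positive constants, and $|\widetilde a|$ has mean value zero on $\R^d$. If $\Phi(\xi)=|\xi|^p$ with $p>1$, the defect $\widetilde a$ has no effect on the limit as $\e\to0$. The reason is that minimizers cannot store a fixed amount of energy in a set of vanishing volume. We wish to know for which convex functions $\Phi$ this remains true. Functions such as $|\xi|\log(1+|\xi|)$, $e^{|\xi|}$, or $|\xi|^2+e^{\xi_{11}}$ are outside the scope of the usual arguments.

We formulate the question for arbitrary Borel integrands satisfying
\begin{equation}\label{growth}
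\alpha\Phi(\xi)\le f(x,\xi)\le\beta(1+\Phi(\xi)).
\end{equation}
Suppose that $f_k$ and $g^j_k$ are such integrands and that, for almost every $x$ and all $t>0$,
\begin{equation}\label{hyp}
\lim_{j\to+\infty}\limsup_{\rho\to0}\limsup_{k\to+\infty}\fint_{B_\rho(x)}\sup_{|\xi|\le t}|f_k(y,\xi)-g^j_k(y,\xi)|\dy=0 .
\end{equation}
For $\Phi(\xi)=|\xi|^p$, $p>1$, the closure theorem of Braides, Dal Maso and Le Bris \cite[Theorem 4.1]{BDL} states the following. If for each $j$ the functionals with integrands $g^j_k$ have a $\Gamma$-limit, with integrand $g^j_\infty$, then so do those with integrands $f_k$, and their limit has integrand $\lim_jg^j_\infty$.

Our main result (Theorem \ref{main}) gives the same conclusion for superlinear convex functions $\Phi$ in a class that includes each of the following cases:

\smallskip
(1) $m=1$, with no further condition on $\Phi$;

(2) $d\le2$, with no further condition on $\Phi$;

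(3) $\Phi$ is radial or, more generally, controls each row of $\xi$ separately;

(4) $\Phi$ grows at least like $|\xi|^p$ for some $p>d-1$.

\smallskip\noindent
In cases (1) and (3) superlinearity is also necessary (Proposition \ref{linear}), so that the whole range of validity of the theorem is determined there. In all these cases we also prove that the class \eqref{growth} is compact for $\Gamma$-convergence (Theorem \ref{comp}), and that the limit integrand depends on the sequence in a uniformly continuous way (Theorem \ref{estimate}). The consequences for homogenization are drawn in Section \ref{hom-sec}.

In place of higher integrability we use a truncation theorem (Theorem \ref{trunc}). It says that a sequence with bounded energy can be made equi-Lipschitz by changing it on small sets, and that this can be done with small \emph{energy} on those sets.

It is natural to conjecture that superlinearity is always sufficient. In the last section we show that this is false (Theorem \ref{counter}). For $d=27$ and $m=25$ stability fails with $\Phi(\xi)=|\xi|^2+|\LL\xi|^4$, where $\LL$ is a linear map. More generally, consider convex functions with $|\xi|^2\le\Phi(\xi)\le C(1+|\xi|^q)$, and let $d>4$. The closure theorem
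\begin{equation}\label{threshold}
\text{always holds if }\ \frac12-\frac1q<\frac1{d-1},\qquad\text{and may fail if }\ \frac12-\frac1q\ge\frac6{d-4}.
\end{equation}
The sharp threshold between these two bounds is not determined here. In particular, we do not know whether superlinearity suffices for all systems when $3\le d\le16$.

\section{Comparison with earlier results}
The closure theorem originates in the work of Braides \cite{B} on almost-periodic homogenization. For general sequences it was proved by Jesenko and Schmidt \cite{JS} under an integrated hypothesis, and in \cite{BDL} under the local hypothesis \eqref{hyp}. These results concern power growth; in \cite{JS} coercivity may take the form of a G\aa rding inequality, which we do not consider. The proof in \cite{BDL} uses the Meyers--Elcrat estimate. That in \cite{JS} uses the equi-integrability lemma of Fonseca, M\"uller and Pedregal \cite{FMP}, which has a version in isotropic Orlicz spaces under doubling conditions \cite{KZ}.

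Convex growth has mostly been studied for periodic or stationary integrands. Non-convex integrands are treated in \cite{AM,DG} under coercivity of order $p>d$. Aruta, Prinari and Solombrino \cite{APS} treat radial growth lying between two powers greater than one. Ruf and Sch\"affner \cite{RS} homogenize \emph{convex} stationary integrands under either a monotonicity condition on the rows or coercivity of order $p>d-1$. As they explain, convexity is needed in the first case because their argument relies on a corrector with equi-integrable energy. These works allow control functions that depend on $x$ or take the value $+\infty$, and in this respect they are not contained in ours. On the other hand, we require neither convexity of the integrands nor any structure in their dependence on $x$ and $k$.

Condition (A) below is modelled on the row condition in \cite{RS}. The exponents in condition (B) are, up to the endpoint, those in the work of Koch, Ruf and Sch\"affner \cite{KRS} on the Lavrentiev gap. Among the ideas that we borrow are the Lipschitz truncation of Acerbi and Fusco \cite{AF}, the choice of cut-off functions varying only on good spheres \cite{BC,BS,RS}, and the dyadic splitting of the range of a function, familiar from the work of Maz'ya \cite{Maz}. The counterexample uses the refocusing of periodic Schr\"odinger waves at rational times, known as the Talbot effect \cite{BK}.

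\section{Notation and preliminaries}
We write $\MM$ for the real $m\times d$ matrices and set $\ell_\xi(x)=\xi x$. The matrix $P_i\xi$ has the same $i$-th row as $\xi$, and all its other rows vanish. The Hardy--Littlewood maximal operator is denoted by $\HL$, and $\varrho_r$ is a standard mollifier supported in $B_r$.

Throughout, $\Phi\colon\MM\to[0,+\infty)$ is convex and tends to $+\infty$ at infinity. It is \emph{superlinear} if $\Phi(\xi)/|\xi|\to+\infty$ as $|\xi|\to+\infty$. We set
\[
\Psi=1+\Phi,\qquad\hPsi(t)=\max_{|\xi|\le t}\Psi(\xi).
\]

\begin{definition}\label{adm}
We call $\Phi$ \emph{admissible} if it is superlinear and, for some $C_0\ge1$, one of the following conditions holds.

{\rm(A)} $\Psi(P_i\xi/C_0)\le C_0\Psi(\xi)$ for all $\xi$ and $i=1,\dots,m$.

{\rm(B)} There are $1\le p<+\infty$ and $1<q\le+\infty$ such that $W^{1,p}(S^{d-1})$ embeds in $L^q(S^{d-1})$, $|\xi|^p\le C_0\Psi(\xi)$ for all $\xi$, and, if $q<+\infty$, $\Phi(\xi)=o(|\xi|^q)$ at infinity.
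\end{definition}

Condition (A) holds if $m=1$ or if $\Phi$ is radial. For superlinear $\Phi$, condition (B) holds with $p=1$ and $q=+\infty$ if $d\le2$ (for $d=1$ the sphere consists of two points). In every dimension we may take $q=+\infty$ if $p>d-1$.

We fix $0<\alpha\le\beta$ and an open set $D\subset\R^d$, and let $\AU$ be the family of its bounded open subsets. The class $\FF=\FF(D)$ consists of the Borel functions $f$ on $D\times\MM$ that satisfy \eqref{growth}. For $U\in\AU$ we set
\[
F(u,U)=\int_Uf(x,\nabla u)\dx\quad\text{if }u\in W^{1,1}(U;\R^m),
\]
and $F(u,U)=+\infty$ elsewhere in $L^1(U;\R^m)$. Integrands and functionals are always denoted by corresponding letters. Suprema such as the one in \eqref{hyp} are Lebesgue measurable by the projection theorem.

We write $f_k\gto f_\infty$ if $f_\infty\in\FF$ is quasiconvex in $\xi$ and $F_k(\cdot,U)$ $\Gamma$-converges to $F_\infty(\cdot,U)$ in $L^1(U;\R^m)$ for every $U\in\AU$. For power growth this gives the same limit integrands as the weak topology of $W^{1,p}$ used in \cite{BDL}. Recall that locally equibounded quasiconvex functions are locally equi-Lipschitz.

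From the classical theory we only need the quadratic case (see \cite[Chapters 11, 12 and 14]{BD}).

\begin{theorem}[Quadratic growth]\label{classical}
Let $h_k$ be Borel functions on $\R^d\times\MM$ with $|\xi|^2-C\le h_k(x,\xi)\le C(1+|\xi|^2)$. There are a subsequence and a Carath\'eodory function $h$, quasiconvex in $\xi$, with the following property. For every bounded open $V$ and every Lipschitz map $w$ on $\R^d$, the $\Gamma$-limit of $H_k(\cdot,V)$ in $L^2(V;\R^m)$ exists at $w$ and equals $H(w,V)$, and there is a recovery sequence in $w+H^1_0(V;\R^m)$.

If $h_k(x,\xi)=h_0(x/\e_k,\xi)$, with $h_0$ periodic in $x$ and $\e_k\to0$, then no subsequence is needed, and $h$ depends neither on $x$ nor on $(\e_k)$.
\end{theorem}

We next recall the usual Lipschitz truncation. Let $1\le p<+\infty$ and $\lambda\ge1$, let $u\in W^{1,p}(\R^d;\R^m)$ have compact support, and set $\Omega=\{\HL(|\nabla u|^p)>\lambda^p\}$. This set is open, $\HL|\nabla u|\le\lambda$ outside it, and the weak-type inequality gives
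\begin{equation}\label{weak}
|\Omega|\le\frac C{\lambda^p}\int_{\{|\nabla u|>\lambda/2\}}|\nabla u|^p\dx .
\end{equation}
Let $r(x)={\rm dist}(x,\R^d\setminus\Omega)$. We cover $\Omega$ by Whitney balls $B_i=B_{r_i}(x_i)$, with $r_i=r(x_i)/20$, such that the balls $10B_i$ have bounded overlap. We write $j\sim i$ if $2B_j\cap2B_i\ne\emptyset$. In that case $r_i$ and $r_j$ are comparable and $3B_j\subset10B_i$, and the number of such $j$ is bounded. If $c_i$ is the mean of $u$ on $10B_i$, then
\begin{equation}\label{whitney}
\fint_{10B_i}\big(|\nabla u|^p+r_i^{-p}|u-c_i|^p\big)\dx\le C\lambda^p .
\end{equation}
Take a standard partition of unity $\varphi_i\in C^\infty_c(2B_i)$ on $\Omega$, and define $w=u+\sum_i\varphi_i(c_i-u)$. The following well-known properties follow from \eqref{whitney} and from the inequality
\begin{equation}\label{pointwise}
\fint_{B_s(x)}|z(y)-z(x)|\dy\le Cs\,\HL|\nabla z|(x),
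\end{equation}
which is valid at the Lebesgue points of every $z\in W^{1,1}_{\rm loc}$.

\begin{lemma}\label{standard}
We have $w=u$ outside $\Omega$, $\|\nabla w\|_\infty\le C\lambda$ and $\|w\|_1\le C\|u\|_1$. In $\Omega$ the map $w$ is smooth, $|\nabla^2w|\le C\lambda/r$, and $|u-w|\le Cr\,\HL|\nabla u|$ almost everywhere.
\end{lemma}

\section{A truncation theorem}
We measure the cost of replacing $u$ by $v$ in a set $V$ by
\[
\CC(u,v;V)=\int_{V\cap\{v\ne u\}}\Psi(\nabla v)\dx .
\]
This quantity bounds $|V\cap\{v\ne u\}|$, and for every $f\in\FF$ we have
\begin{equation}\label{cost}
F(v,V)\le F(u,V)+\beta\,\CC(u,v;V).
\end{equation}

\begin{theorem}[Lipschitz truncation with small energy]\label{trunc}
Let $\Phi$ be admissible, $U$ a bounded open set, and $\delta>0$. Let $u_k\in W^{1,1}(U;\R^m)$ converge to $u$ in $L^1(U;\R^m)$, with $\sup_k\int_U\Phi(\nabla u_k)\dx<+\infty$.

{\rm(i)} For every open $V\Subset U$ there are, along a subsequence, maps $v_k$ bounded in $W^{1,\infty}(\R^d;\R^m)$ such that $\CC(u_k,v_k;V)\le\delta$.

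{\rm(ii)} If $u$ is Lipschitz on $\R^d$, there are, along a subsequence, equi-Lipschitz maps $v_k$ converging uniformly to $u$, such that $v_k-u$ has compact support in $U$ and $\CC(u_k,v_k;U)\le\delta$.
\end{theorem}

Lemma \ref{standard} only bounds the cost by $\hPsi(C\lambda)|\Omega|$, which need not be small. We therefore construct a truncation whose gradient is, up to a harmless error, an average of the original gradient. Jensen's inequality can then be applied.

\begin{lemma}[Truncation by averages]\label{averages}
Let $p,u,\lambda,\Omega$ be as in Lemma {\rm\ref{standard}}, and let $1<q\le+\infty$. Assume that either {\rm(a)} $m=p=1$ and $q=+\infty$, or {\rm(b)} $W^{1,p}(S^{d-1})$ embeds in $L^q(S^{d-1})$. For $0<\e\le\e_0/\lambda$ there are a Lipschitz map $v$ and a measurable kernel $K\ge0$ on $\Omega\times\Omega$ such that
\begin{gather}
v=u\ \text{ a.e.\ outside }\Omega,\qquad\|\nabla v\|_\infty\le C\lambda\e^{-d},\qquad\|v\|_1\le C\|u\|_1,\label{av1}\\
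\int_\Omega K(x,y)\dx\le C,\quad\int_\Omega K(x,y)\dy\le C,\quad K(x,y)=0\ \text{ if }|x-y|>C|\Omega|^{1/d},\label{av2}
\end{gather}
and the error $e(x)=\nabla v(x)-\int_\Omega K(x,y)\nabla u(y)\dy$, defined for $x\in\Omega$, satisfies
\begin{equation}\label{av3}
\|e\|_{L^q(\Omega)}\le C\lambda|\Omega|^{1/q},\qquad|\{v\ne u\}\cap\{|e|>1\}|\le C\e\lambda^2\|\nabla u\|_1 .
\end{equation}
The constants $C$ and $\e_0\in(0,1)$ depend only on $d,m,p,q$.
\end{lemma}

\begin{proof}
\emph{Case {\rm(a)}.} Let $w$ be as in Lemma \ref{standard} and let $z=u-w$, which vanishes outside $\Omega$. Fix a smooth non-decreasing function $\psi$ such that
\[
\psi=-1\text{ on }(-\infty,\tfrac12],\quad\psi(t)=t\text{ on }[1,2],\quad\psi=3\text{ on }[4,+\infty),\quad\psi(t)\le t\text{ for }t\ge0 .
\]
Taylor's formula for the non-negative function $t-\psi(t)$ gives
\begin{equation}\label{taylor}
|1-\psi'(t)|^2\le C(t-\psi(t))\qquad\text{for }t\ge\tfrac12 .
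\end{equation}
We mollify each dyadic layer of $z$ at a scale proportional to its height, and then take a supremum:
\[
z_j=\big(2^j\psi(2^{-j}z)\big)*\varrho_{\e2^j},\qquad Z_+=\max\Big\{0,\sup_{j\in\Z}z_j\Big\}.
\]
Since $\sum_j2^j\max\{\psi(2^{-j}z),0\}\le12|z|$, we have $\|Z_+\|_1\le12\|z\|_1$. Each $z_j$ is $C/\e$-Lipschitz, and hence so is $Z_+$.

If $z_j(x)>0$, then $\varrho_{\e2^j}(x-\cdot)$ gives mass at least $1/4$ to $\{z>0\}\subset\Omega$, so that $\e2^j\le C|\Omega|^{1/d}$. Moreover $z_j\le3\cdot2^j$. Therefore, where $Z_+(x)>0$ the supremum is attained; let $j(x)$ be the largest index that attains it. Set
\[
K_+(x,y)=\varrho_{\e2^{j(x)}}(x-y)\,\psi'(2^{-j(x)}z(y))\quad\text{if }Z_+(x)>0,
\]
and $K_+(x,y)=0$ otherwise. Gradients agree almost everywhere on coincidence sets, so
\[
\nabla Z_+(x)=\int_\Omega K_+(x,y)\nabla z(y)\dy\qquad\text{for almost every }x.
\]
The kernel $K_+$ satisfies \eqref{av2}, because $\int K_+(x,y)\dx\le\sum_j\psi'(2^{-j}z(y))$ and at most three terms of this sum are non-zero.

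Define $Z_-$ and $K_-$ in the same way from $-z$, and put $v=w+Z_+-Z_-$ and $K=K_++K_-$. Then \eqref{av2} and the two inequalities in \eqref{av1} hold, and
\begin{equation}\label{err}
e(x)=\nabla w(x)-\int_\Omega K(x,y)\nabla w(y)\dy,\qquad|e|\le C\lambda .
\end{equation}

Let now $x$ be a Lebesgue point of $z$, and set $\mu=\e(\lambda+\HL|\nabla u|(x))$ and $t_j=2^{-j}z(x)$. By \eqref{pointwise}, for every $j$,
\begin{equation}\label{close}
|2^{-j}z_j(x)-\psi(t_j)|+\big|\big(\psi'(2^{-j}z)*\varrho_{\e2^j}\big)(x)-\psi'(t_j)\big|\le C\mu .
\end{equation}
Suppose that $\mu\le\mu_0$, a small dimensional constant. Then $z_j(x)<0$ whenever $t_j\le1/2$. Thus $Z_+(x)=0$ if $z(x)\le0$, and likewise $Z_-(x)=0$ if $z(x)\ge0$. In particular $v(x)=u(x)$ if $z(x)=0$. Outside $\Omega$ we have $\mu\le2\e\lambda$, so the choice $\e_0=\mu_0/2$ completes the proof of \eqref{av1}.

If $z(x)>0$, then \eqref{close} for the index with $t_j\in[1,2)$ gives
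\[
Z_+(x)\ge(1-C\mu)z(x)\ge z(x)/2 .
\]
For $j=j(x)$ it follows that $1/2<t_j\le6$ and, again by \eqref{close}, that $t_j-\psi(t_j)\le C\mu$. By \eqref{taylor} and \eqref{close} we get $|\int K(x,y)\dy-1|\le C\sqrt\mu$. Furthermore $\e2^j\le2\e z(x)\le C\mu\,r(x)$ by Lemma \ref{standard}, so the oscillation of $\nabla w$ on $B_{\e2^j}(x)$ is at most $C\lambda\mu$. Hence \eqref{err} yields $|e(x)|\le C\lambda\sqrt\mu$. The case $z(x)<0$ is symmetric.

We have shown that $\mu\ge1/(C\lambda^2)$ almost everywhere on $\{v\ne u\}\cap\{|e|>1\}$. Since $\mu\le2\e\,\HL|\nabla u|$ in $\Omega$, the weak-type inequality gives \eqref{av3}.

\smallskip
\emph{Case {\rm(b)}.} Let $u_i=u*\varrho_{\e r_i}$ and
\[
h_i=\sum_{j\sim i}\big(|\nabla u_j|+r_i^{-1}|u_j-c_i|\big).
\]
By \eqref{whitney} we have $\fint_{2B_i}h_i^p\dx\le C\lambda^p$, and $h_i\le C\lambda\e^{-d}$ on $2B_i$. Hence there is a set $S_i\subset(r_i,2r_i)$, with $|S_i|\ge r_i/2$, such that the mean of $h_i^p$ on $\partial B_s(x_i)$ is at most $C\lambda^p$ for all $s\in S_i$. Let $A_i=\{x:|x-x_i|\in S_i\}$. The embedding on each of these spheres gives
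\begin{equation}\label{spheres}
r_i^{-1}\|u_j-c_i\|_{L^q(A_i)}\le C\lambda|B_i|^{1/q}\qquad\text{for }j\sim i .
\end{equation}
The function $\eta_i(x)=|S_i\cap(|x-x_i|,+\infty)|/|S_i|$ equals $1$ on $B_i$, vanishes outside $2B_i$, and satisfies $|\nabla\eta_i|\le2r_i^{-1}1_{A_i}$. Let $\phi_i=\eta_i/\sum_j\eta_j$ in $\Omega$, extended by zero, and set
\[
v=u+\sum_i\phi_i(u_i-u),\qquad K(x,y)=\sum_i\phi_i(x)\varrho_{\e r_i}(x-y).
\]
The first series converges in $W^{1,1}$, so $\nabla v=\nabla u$ almost everywhere outside $\Omega$. In $\Omega$ we have $v=\sum_i\phi_iu_i$ and
\[
e=\sum_i(u_i-u)\otimes\nabla\phi_i=\Big(\sum_j\eta_j\Big)^{-1}\sum_i(u_i-v)\otimes\nabla\eta_i .
\]
The first expression gives $\|e\|_1\le C\e\|\nabla u\|_1$. The second gives
\[
|e|\le C\sum_i1_{A_i}\,r_i^{-1}\sum_{j\sim i}|u_j-c_i| .
\]
Now \eqref{av1}--\eqref{av3} follow from \eqref{spheres}, the pointwise bound on $h_i$, and the bounded overlap of the balls.
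\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{trunc}}]
We pass to a subsequence along which $\int_{\{|\nabla u_k|\le n\}}\Psi(\nabla u_k)\dx$ has a limit $\gamma_n$ for every integer $n$. We then choose $t_k\to+\infty$ so slowly that $\int_{\{|\nabla u_k|\le t_k\}}\Psi(\nabla u_k)\dx\to\sup_n\gamma_n$. Write $\nabla u_k=a_k+b_k$, with $a_k=\nabla u_k1_{\{|\nabla u_k|\le t_k\}}$. By superlinearity $b_k\to0$ in $L^1(U)$. By the choice of $t_k$ the functions $\Psi(a_k)$ are equi-integrable; that is,
\[
\omega(s):=\sup\Big\{\int_E\Psi(a_k)\dx:\ k\in\mathbb N,\ E\subset U,\ |E|\le s\Big\}\to0\quad\text{as }s\to0 .
\]
Fix $V\Subset U$. Let $\bar u=0$ in case (i) and $\bar u=u$ in case (ii). We call a sequence $v_k$ \emph{regular} if $v_k-\bar u$ is bounded in $W^{1,\infty}(\R^d;\R^m)$ and, in case (ii), tends to zero uniformly.

\smallskip
\emph{Step 1. There is $c\in(0,1/2)$ such that for every $\eta>0$ some regular sequence satisfies}
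\begin{equation}\label{step1}
\limsup_{k\to+\infty}\int_{E_k}\Psi(c\nabla v_k)\dx\le\eta,\qquad E_k:=V\cap\{v_k\ne u_k\}.
\end{equation}
Under (A) we set $p=1$ and $q=+\infty$. Let $\chi\in C^\infty_c(U)$ equal $1$ in a neighbourhood of $\overline V$. The maps $\chi(u_k-\bar u)$ are bounded in $W^{1,p}(\R^d;\R^m)$. We apply Lemma \ref{averages} to them under (B), and to each of their components under (A). Adding $\bar u$ to the result we obtain a sequence $v_k$, which is regular by \eqref{av1}.

Let $\Omega_k$ be the corresponding set $\Omega$, or the union of the $m$ corresponding sets. Then $|\Omega_k|\le C/\lambda$. In this step $C$ does not depend on $k$, $\lambda$ or $\e$. For $\lambda$ large and $x\in V$, the kernels are supported in the interior of $\{\chi=1\}$. Hence, almost everywhere on $E_k$,
\[
\nabla v_k=T_ka_k+T_kb_k+e_k+(\nabla\bar u-T_k\nabla\bar u),\qquad T_k=\sum_{i=1}^mP_iT^i_k .
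\]
Under (B), every $T^i_k$ is the integral operator with kernel $K$. Under (A), $T^i_k$ is given by the kernel of the $i$-th component, except at the points where that component is unchanged. At those points it is the identity, and the $i$-th row of $e_k$ is taken to be zero.

By \eqref{av2} these operators are positive, and they map $L^1(\Omega_k\cap U)$ to $L^1(E_k)$ and $L^\infty(\Omega_k\cap U)$ to $L^\infty(E_k)$ with norms at most some $C_1\ge1$. Jensen's inequality gives
\[
\Psi(T^i_ka_k/C_1)\le T^i_k(\Psi(a_k))+\Psi(0).
\]
Let $c=1/(4mC_0C_1)$. Using convexity, and (A) when the operators differ, we obtain
\[
\int_{E_k}\Psi(2cT_ka_k)\dx\le C\omega(C/\lambda)+C/\lambda .
\]
The subset of $E_k$ where $|T_kb_k|>1$ has measure tending to zero. As $\nabla v_k$ is equibounded, this subset does not contribute to \eqref{step1}. On the rest of $E_k$,
\[
\Psi(c\nabla v_k)\le\Psi(2cT_ka_k)+\hPsi(C+|e_k|).
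\]
The integral of the last term over $E_k\cap\{|e_k|\le1\}$ is at most $C/\lambda$. For fixed $\lambda$ this term is equi-integrable with respect to $k$ and $\e$, by the first estimate in \eqref{av3} and the growth assumption in (B) if $q<+\infty$. By the second estimate in \eqref{av3}, its integral over $E_k\cap\{|e_k|>1\}$ tends to zero with $\e$, uniformly in $k$. We get \eqref{step1} by taking first $\lambda$ large and then $\e$ small.

\smallskip
\emph{Step 2. Removal of the factor $c$.} We average truncations made at widely separated levels. Fix $\eta>0$. We choose successively regular sequences $v^n_k$, with sets $E^n_k$, that satisfy \eqref{step1} with right-hand sides
\[
\eta_1=\eta/2,\qquad\eta_n=2^{-n}\eta/\hPsi(2L_{n-1})\quad(n\ge2),
\]
where $L_n$ bounds $|\nabla v^l_k|$ for all $k$ and all $l\le n$. Define
\[
s_0=0,\qquad s_1=\frac1{2\hPsi(L_1)},\qquad s_n=\min\{1,(1+c/2)s_{n-1}\}\quad(n\ge2).
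\]
Let $N$ be the first index with $s_N=1$, and let $\theta_n=s_n-s_{n-1}$. The sequence $v_k=\sum_{n=1}^N\theta_nv^n_k$ is regular. It coincides with $u_k$ in $V$ outside $\bigcup_{n\le N}E^n_k$, a set of measure less than $\eta$ for large $k$.

Let $k$ be so large that $t_k\ge L_N$. Almost everywhere on $E^n_k\setminus\bigcup_{n<l\le N}E^l_k$ we have
\[
\nabla v_k=(1-s_n)a_k+\theta_n\nabla v^n_k+\sum_{l<n}\theta_l\nabla v^l_k ,
\]
because for $n<N$ we have $\nabla u_k=\nabla v^N_k$ there, and hence $\nabla u_k=a_k$. If $n=1$, this gives $\Psi(\nabla v_k)\le\Psi(a_k)+1$. If $n\ge2$, then $s_n-\theta_n/c\ge s_{n-1}/2$. So $\nabla v_k$ is a convex combination of $a_k$, of $c\nabla v^n_k$, and of a matrix of norm at most $2L_{n-1}$, with weights $1-s_n$, $\theta_n/c$ and $s_n-\theta_n/c$. Thus
\[
\Psi(\nabla v_k)\le\Psi(a_k)+\Psi(c\nabla v^n_k)+\hPsi(2L_{n-1}).
\]
We integrate and sum over $n$, recalling that $\limsup_k|E^n_k|\le\eta_n$. The result is
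\[
\limsup_{k\to+\infty}\CC(u_k,v_k;V)\le\omega(\eta)+2\eta ,
\]
which proves (i).

\smallskip
\emph{Step 3. Boundary values.} In case (ii), choose $V$ with $\int_{U\setminus V}\Psi(\nabla u)\dx\le\delta/3$. By Step 2 there is a regular sequence with $\CC(u_k,v_k;V)\le\delta/3$ for large $k$. Let $L$ bound $|\nabla v_k|$ and $|\nabla u|$, and take $\chi\in C^\infty_c(V;[0,1])$ with $\hPsi(L+1)\,|V\cap\{\chi\ne1\}|\le\delta/3$. For large $k$ the gradient of $u+\chi(v_k-u)$ is bounded by $L+1$, and these maps have the required properties.
\end{proof}

\begin{corollary}\label{uniform}
Let $\Phi$ be admissible. Given $\xi\in\MM$ and $\Lambda,\delta>0$, there is $L$ with the following property. Let $B$ be a ball of radius $\rho$, and let $u\in W^{1,1}(B;\R^m)$ satisfy $\fint_B\Phi(\nabla u)\dx\le\Lambda$ and $\fint_B|u-\ell_\xi|\dx\le\rho/L$. Then there is a Lipschitz map $v$ with $v=\ell_\xi$ on $\partial B$, $|\nabla v|\le L$ and $\CC(u,v;B)\le\delta|B|$.
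\end{corollary}

\begin{proof}
By translation and scaling we may assume that $B$ is the unit ball. If $u_k$ were a counterexample for $L=k$, the sequence $u_k$ would contradict Theorem \ref{trunc}(ii).
\end{proof}

\section{A closure theorem under convex growth}
In this section and the next, $\Phi$ is admissible.

\subsection{Compactness}
\begin{theorem}[Compactness of the class $\FF$]\label{comp}
Every sequence $f_k$ in $\FF$ has a subsequence such that $f_k\gto f_\infty$ for some $f_\infty\in\FF$.
\end{theorem}

\begin{proof}
Extending $f_k$ by $\alpha\Phi$, we may assume that $D=\R^d$. For $n\in\mathbb N$ let
\begin{equation}\label{fn}
f^n_k(x,\xi)=\begin{cases}f_k(x,\xi)&\text{if }|\xi|\le n,\\ \hPsi(n^2)|\xi|^2&\text{if }|\xi|>n.\end{cases}
\end{equation}
By a diagonal argument, Theorem \ref{classical} applies to all these sequences along one subsequence. Call $f^n_\infty$ the limit integrands. They are quasiconvex, and $0\le f^n_\infty(x,\xi)\le\beta\Psi(\xi)$ for $|\xi|\le n$. Hence on each bounded set of matrices they are equi-Lipschitz for large $n$.

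We may therefore restrict $n$ to a sequence along which $f^n_\infty(\cdot,\xi)$ converges weakly$^*$ in $L^\infty$ to $f_\infty(\cdot,\xi)$ for all $\xi$. Here $f_\infty$ is a Borel function, continuous in $\xi$, with $0\le f_\infty\le\beta\Psi$. It is quasiconvex, as one checks on a countable dense set of piecewise affine test maps. Approximating gradients uniformly by simple functions, we also see that $F^n_\infty(w,V)\to F_\infty(w,V)$ for all Lipschitz $w$ and all $V\in\AU$.

\smallskip
\emph{Step 1. Lower bound.} Let $u_k\to u$ in $L^1(U;\R^m)$, and suppose that $F_k(u_k,U)\to\Lambda<+\infty$ along a subsequence. By superlinearity $u\in W^{1,1}(U;\R^m)$. Given $V\Subset U$ and $\delta>0$, take $v_k$ from Theorem \ref{trunc}(i). We may assume that $v_k$ converges locally uniformly to a Lipschitz map $v$, and then $|V\cap\{v\ne u\}|\le\delta$. For large $n$ we have $F^n_k(v_k,V)=F_k(v_k,V)$ for all $k$, so \eqref{cost} gives $F^n_\infty(v,V)\le\Lambda+\beta\delta$. Letting $n\to+\infty$, we get
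\[
\int_{V\cap\{v=u\}}f_\infty(x,\nabla u)\dx\le\Lambda+\beta\delta .
\]
As $\delta\to0$ and $V$ increases to $U$, Fatou's lemma gives $F_\infty(u,U)\le\Lambda$.

\smallskip
\emph{Step 2. For every Lipschitz $w$, every compact set $K$ and every $\delta>0$ there are equi-Lipschitz maps $\varphi_k$, tending uniformly to zero, such that}
\begin{equation}\label{lipupper}
\limsup_{k\to+\infty}\int_Kf_k(x,\nabla w+\nabla\varphi_k)\dx\le\int_Kf_\infty(x,\nabla w)\dx+\delta .
\end{equation}
Choose $V\in\AU$ containing $K$ with $\int_{V\setminus K}f_\infty(x,\nabla w)\dx\le\delta/2$. For $n\ge\|\nabla w\|_\infty$ let $w+z_k$ be a recovery sequence for $F^n_\infty(w,V)$, with $z_k\in H^1_0(V;\R^m)$ extended by zero. By \eqref{fn}, for large $k$,
\[
\hPsi(n^2)\int_{\{|\nabla z_k|>2n\}}|\nabla z_k|^2\dx\le C,
\]
with $C$ independent of $n$. Let $\varphi_k$ be the truncation of $z_k$ given by Lemma \ref{standard} with $p=2$ and $\lambda=4n$. Then $|\nabla\varphi_k|\le Cn$, and $\varphi_k\to0$ in $L^1$, hence uniformly. By \eqref{weak}, $|\{\varphi_k\ne z_k\}|\le C/(n^2\hPsi(n^2))$.

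If $n$ is large, then $|\nabla w+\nabla\varphi_k|\le n^2$, and $f_k(x,\xi)\le f^n_k(x,\xi)$ for $|\xi|\le n^2$. Therefore
\[
\limsup_{k\to+\infty}F_k(w+\varphi_k,V)\le F^n_\infty(w,V)+C/n^2 ,
\]
and \eqref{lipupper} follows for large $n$. Taking $w=\ell_\xi$ in \eqref{lipupper} and using Jensen's inequality, we also find that $f_\infty\ge\alpha\Phi$. Thus $f_\infty\in\FF$, after a change on a negligible set of points $x$.

\smallskip
\emph{Step 3. Upper bound.} Let $F_\infty(u,U)<+\infty$, so that $\Psi(\nabla u)\in L^1(U)$. Fix $\theta\in(0,1)$ and $\delta>0$. By Lemma \ref{standard}, applied to a cut-off of $\theta u$, there are a compact set $K\subset U$ and a Lipschitz map $w$ such that $w=\theta u$ almost everywhere on $K$ and
\[
\int_{U\setminus K}\big(\Psi(\nabla u)+\Psi(0)\big)\dx\le\delta .
\]
Let $\varphi_k$ be given by Step 2, with $|\nabla\varphi_k|\le L$. Choose $\chi\in C^\infty_c(U;[0,1])$, equal to $1$ on $K$, with $\hPsi\big(\frac{L+1}{1-\theta}\big)\,|\{\chi\ne0\}\setminus K|\le\delta$. The maps $u_k=\theta u+\chi\varphi_k$ converge to $\theta u$. On $U\setminus K$ we use the inequality
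\[
\Psi(\nabla u_k)\le\theta\Psi(\nabla u)+(1-\theta)\Psi\Big(\frac{\nabla(\chi\varphi_k)}{1-\theta}\Big),
\]
and on $K$ we use \eqref{lipupper}. This gives $\limsup_kF_k(u_k,U)\le F_\infty(\theta u,U)+(1+2\beta)\delta$. So the $\Gamma$-limsup at $\theta u$ is at most $F_\infty(\theta u,U)$. We conclude by letting $\theta\to1$, using the lower semicontinuity of the $\Gamma$-limsup and dominated convergence.
\end{proof}

\subsection{Closure and stability}
For $f,g\in\FF$ and $t>0$ we set $\Delta_t(f,g)(y)=\sup_{|\zeta|\le t}|f(y,\zeta)-g(y,\zeta)|$.

\begin{theorem}[Uniform continuity of $\Gamma$-limits]\label{estimate}
For every $\xi\in\MM$ and $\delta>0$ there is $L$, depending only on $\Phi,\alpha,\beta,\xi,\delta$, with the following property. If $f_k,g_k\in\FF$, $f_k\gto f_\infty$ and $g_k\gto g_\infty$, then
\begin{equation}\label{est1}
|f_\infty(x,\xi)-g_\infty(x,\xi)|\le\delta+\liminf_{\rho\to0}\liminf_{k\to+\infty}\fint_{B_\rho(x)}\Delta_L(f_k,g_k)\dy
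\end{equation}
for almost every $x\in D$. Moreover, for every $U\in\AU$,
\begin{equation}\label{est2}
\int_U|f_\infty(x,\xi)-g_\infty(x,\xi)|\dx\le\delta|U|+\liminf_{k\to+\infty}\int_U\Delta_L(f_k,g_k)\dx .
\end{equation}
\end{theorem}

\begin{proof}
Take $L$ from Corollary \ref{uniform}, with $\Lambda=1+\beta\Psi(\xi)/\alpha$ and with $\delta/\beta$ in place of $\delta$. Let $B=B_\rho(x)\subset D$, and let $u_k$ be a recovery sequence for $G_\infty(\ell_\xi,B)$. For large $k$ the corollary applies to $u_k$. By \eqref{cost}, the resulting maps $v_k$ satisfy
\[
F_k(v_k,B)\le G_k(u_k,B)+\delta|B|+\int_B\Delta_L(f_k,g_k)\dy .
\]
We pass to a subsequence along which the last integral tends to its lower limit and $v_k$ converges uniformly to some $v$. Then $v=\ell_\xi$ on $\partial B$, $|\nabla v|\le L$, and
\[
F_\infty(v,B)\le G_\infty(\ell_\xi,B)+\delta|B|+\liminf_{k\to+\infty}\int_B\Delta_L(f_k,g_k)\dy .
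\]
On the other hand, by quasiconvexity,
\[
F_\infty(v,B)\ge|B|f_\infty(x,\xi)-\int_B\sup_{|\zeta|\le L}|f_\infty(y,\zeta)-f_\infty(x,\zeta)|\dy .
\]
Since $f_\infty$ is locally Lipschitz in $\zeta$, uniformly in $y$, the last integral is $o(\rho^d)$ for almost every $x$. We divide by $|B|$, let $\rho\to0$, and then exchange $f$ and $g$. This proves \eqref{est1}.

For \eqref{est2}, choose a subsequence that realizes the lower limit and along which $\Delta_L(f_k,g_k)$ converges weakly$^*$ in $L^\infty(U)$ to some $h$. The last term of \eqref{est1} is at most $h(x)$ at the Lebesgue points of $h$. It remains to integrate over $U$.
\end{proof}

\begin{theorem}[Closure]\label{main}
Let $\Phi$ be admissible, and let $f_k,g^j_k\in\FF$ satisfy \eqref{hyp} for almost every $x\in D$ and all $t>0$. Assume that $G^j_k(\cdot,U)$ $\Gamma$-converges as $k\to+\infty$ for every $j$ and every $U\in\AU$. Then $g^j_k\gto g^j_\infty$ for some $g^j_\infty\in\FF$. For almost every $x$ the functions $g^j_\infty(x,\cdot)$ converge locally uniformly to a function $g_\infty(x,\cdot)$, and $f_k\gto g_\infty$.
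\end{theorem}

\begin{proof}
The integrands $g^j_\infty$ exist by Theorem \ref{comp}. By the same theorem, every subsequence of $f_k$ has a further subsequence with $f_k\gto f_\infty$. Hypothesis \eqref{hyp} is inherited by subsequences. As $L$ does not depend on $j$, estimate \eqref{est1} gives
\[
\limsup_{j\to+\infty}|f_\infty(x,\xi)-g^j_\infty(x,\xi)|\le\delta
\]
for almost every $x$ and all rational $\xi$ and $\delta>0$. By the local Lipschitz bounds, $g^j_\infty(x,\cdot)\to f_\infty(x,\cdot)$ locally uniformly. In particular $f_\infty$ is the same for all subsequences, and the Urysohn property \cite[Proposition 8.3]{DM} gives the convergence of the whole sequence.
\end{proof}

Taking $g^j_k$ independent of $j$, and using Theorem \ref{comp} to extract a subsequence, we obtain the following statement.

\begin{corollary}[Stability]\label{stab}
Let $f_k,g_k\in\FF$, with $\Delta_t(f_k,g_k)\to0$ in $L^1_{\rm loc}(D)$ for all $t>0$. If $F_k(\cdot,U)$ and $G_k(\cdot,U)$ both $\Gamma$-converge for some $U\in\AU$, then their limits coincide.
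\end{corollary}

\section{Homogenization problems}\label{hom-sec}
We call $f\in\FF(\R^d)$ \emph{homogenizable} if there is a function $f_{\rm hom}$ of $\xi$ alone such that $f(x/\e_k,\xi)\gto f_{\rm hom}$ for every sequence $\e_k\to0^+$.

\begin{theorem}
Let $\Phi$ be admissible and $f\in\FF(\R^d)$.

{\rm(i)} If $f$ is periodic in $x$, then it is homogenizable.

{\rm(ii)} Suppose that $g^j\in\FF(\R^d)$ are homogenizable and that
\[
\lim_{j\to+\infty}\limsup_{R\to+\infty}\fint_{B_R}\Delta_t(f,g^j)\dy=0\qquad\text{for all }t>0 .
\]
Then $f$ is homogenizable and $f_{\rm hom}=\lim_jg^j_{\rm hom}$.
\end{theorem}

\begin{proof}
(i) The integrands \eqref{fn} are rescalings of periodic functions. By Theorem \ref{classical}, their limits $f^n_\infty$ depend neither on $x$ nor on $(\e_k)$. The proof of Theorem \ref{comp} then applies to the whole sequence. The values of $n$ can be selected independently of $(\e_k)$, so it always produces the same limit $f_\infty(\xi)$.

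(ii) Let $f(x/\e_k,\xi)\gto f_\infty$ along a subsequence. By \eqref{est2} and a change of variables, for all $r>0$,
\[
\fint_{B_r}|f_\infty(x,\xi)-g^j_{\rm hom}(\xi)|\dx\le\delta+\limsup_{R\to+\infty}\fint_{B_R}\Delta_L(f,g^j)\dy .
\]
Letting $j\to+\infty$ and then $\delta\to0$, we find that $f_\infty(x,\xi)=\lim_jg^j_{\rm hom}(\xi)$ for almost every $x$. Theorem \ref{comp} and the Urysohn property complete the proof.
\end{proof}

In particular, for admissible $\Phi$ the energy \eqref{model} has a homogenized limit that does not depend on $\widetilde a$.

\section{Failure of stability}
We now describe two situations in which even Corollary \ref{stab} is false. In both, $D=\R^d$, and we compare the lower and upper $\Gamma$-limits on a ball. This is enough, since $\Gamma$-convergent subsequences always exist in a separable metric space \cite[Theorem 8.5]{DM}.

\subsection{Linear growth in some direction}
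The first situation is a variant of the familiar thin-layer example for $\Phi(\xi)=|\xi|$.

\begin{proposition}\label{linear}
Let $\alpha<\beta$, and let $\Phi$ satisfy {\rm(A)}. Then the conclusions of Theorem {\rm\ref{main}} and Corollary {\rm\ref{stab}} hold if and only if $\Phi$ is superlinear.
\end{proposition}

\begin{proof}
Only necessity remains to be proved. If $\Phi$ is not superlinear, its recession function $\Phi^\infty(\xi)=\lim_{t\to+\infty}\Phi(t\xi)/t$ is finite at some $\xi\ne0$. By (A) it is finite at each $P_i\xi$, and so at some matrix $\xi_0=e_i\otimes\nu\ne0$. Moreover $\gamma=\Phi^\infty(\xi_0)$ is positive, because $\Phi$ tends to $+\infty$ at infinity.

Let $S_k=\{x:k\,x\cdot\nu\in\Z+[0,1/k]\}$. Take $g_k=\beta\Phi$, and let $f_k=\alpha\Phi$ on $S_k$ and $f_k=\beta\Phi$ elsewhere. Then $\Delta_t(f_k,g_k)\to0$ in $L^1_{\rm loc}$ for all $t$. For $s>0$ there are maps $u_k$ converging uniformly to $\ell_{s\xi_0}$ with $\nabla u_k=sk1_{S_k}\xi_0$. On every ball $U$,
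\[
F_k(u_k,U)\to(\beta\Phi(0)+\alpha\gamma s)|U| .
\]
By convexity, the $\Gamma$-limit of $G_k(\cdot,U)$ at $\ell_{s\xi_0}$ is $\beta\Phi(s\xi_0)|U|$. This is strictly larger when $s$ is large.
\end{proof}

\subsection{A superlinear counterexample for systems}
\begin{theorem}\label{counter}
Let $q>2$, and let $n$ be an integer with $\kappa:=n\big(\frac12-\frac1q\big)\ge3$. Let $d\ge2n+3$ and $m\ge2n+1$. There are a linear map $\LL$ on $\MM$ and constants $\alpha,\beta,c_0>0$ such that the following holds for $\Phi(\xi)=|\xi|^2+|\LL\xi|^q$. There exist $f_k,g_k\in\FF(\R^d)$, convex in $\xi$, which coincide for $x$ outside sets $S_k$, and such that on every ball $U$ we have $|S_k\cap U|\to0$ and
\[
\Gamma\text{-}\liminf_{k\to+\infty}F_k(0,U)\ge\Gamma\text{-}\limsup_{k\to+\infty}G_k(0,U)+c_0|U| .
\]
\end{theorem}

The choice $q=4$, $n=12$ gives the polynomial example of the Introduction. The choice $n=\lfloor(d-3)/2\rfloor$ gives the second half of \eqref{threshold}; the first half follows from (B).

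The map $\LL$ encodes two wave equations with independent time variables $t_1$ and $t_2$. We use a solution that focuses whenever one of the two times is close to a rational multiple of its period. These times form a connected net of strips in the $(t_1,t_2)$-plane, along which it is expensive to change the amplitude of the wave. A slow modulation of the amplitude, imposed in the bulk, is therefore transmitted to the strips of strongest focusing. There it costs a fixed amount of energy.

Let $M=2^J$ and $T=M^2$. In what follows $\langle\cdot\rangle$ is the mean of a periodic function, and $\|\cdot\|_r$ is the $L^r$ norm with respect to this mean. Constants do not depend on $M$ unless this is indicated. Fix an even function $\eta\in C^\infty_c((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. For $\tau,r\in\R$ and $x\in\R^n$ set
\[
\vartheta(\tau,r)=\gamma_M\sum_{h\in\Z}\eta\Big(\frac hM\Big)e^{2\pi i(hr/M+h^2\tau/T)},\qquad\Theta(\tau,x)=\prod_{j=1}^n\vartheta(\tau,x_j),
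\]
where $\gamma_M\le M^{-1/2}$ is chosen so that $\|\vartheta(\tau,\cdot)\|_2=1$. Let $q'=q/(q-1)$ and
\[
N(\tau)=\|\vartheta(\tau,\cdot)\|_\infty^2,\qquad W(\tau)=\|\Theta(\tau,\cdot)\|_{q'}\le1 .
\]
We use the following form of Weyl's inequality, due to Bourgain \cite[Lemma 3.18]{Bou} (see also \cite{KV}). If $a,b$ are coprime integers, $1\le b\le M$ and $|\tau-Ta/b|\le M/b$, then
\begin{equation}\label{weyl}
N(\tau)\le\frac{CM}{b\,(1+|\tau-Ta/b|)} .
\end{equation}

\begin{lemma}\label{talbot}
{\rm(i)} We have $\langle N\rangle\le C$ and $\langle N^{q\kappa}\rangle\le CM^{q\kappa-2}$. Moreover $\|\Theta(\tau,\cdot)\|_{2+2/n}^{2+2/n}\le N(\tau)$ and $\|\Theta(\tau,\cdot)\|_q^q\le N(\tau)^{q\kappa}$.

{\rm(ii)} For $0\le i\le J$ let $\Sigma_i=\{Ta/b:a,b\in\Z,\ 1\le b\le2^{-i}M\}$. Then $W(\tau)\le C2^{-i\kappa}$ whenever ${\rm dist}(\tau,\Sigma_i)\le1$.

{\rm(iii)} Let $D_i=16(i+1)^24^i$. The $T$-periodic set
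\[
\mathcal G=\{\tau:{\rm dist}(\tau,\Sigma_i)\le D_i\text{ for }0\le i\le J\}
\]
has density at least $3/4$.
\end{lemma}

\begin{proof}
(i) By Dirichlet's approximation theorem, the intervals on which \eqref{weyl} applies cover $\R$. Since $q\kappa>2$, integration gives
\[
\langle N\rangle\le\frac CM\sum_{b\le M}\log\Big(1+\frac Mb\Big)\le C,\qquad
\langle N^{q\kappa}\rangle\le\frac C{M^2}\sum_{b\le M}b\Big(\frac Mb\Big)^{q\kappa}\le CM^{q\kappa-2}.
\]
The remaining bounds follow from $\|\Theta(\tau,\cdot)\|_2=1$ and $\|\Theta(\tau,\cdot)\|_\infty=N(\tau)^{n/2}$.

(ii) Let $\tau=Ta/b+\tau'$ with $|\tau'|\le1$. The functions $s\mapsto\eta(s)e^{2\pi is^2\tau'}$ are bounded in $C^2$, so Poisson's summation formula gives $\|\vartheta(\tau',\cdot)\|_1\le CM^{-1/2}$. The sequence $h\mapsto e^{2\pi ih^2a/b}$ is $b$-periodic and has modulus one. It therefore equals $\sum_{l=1}^b\mu_le^{2\pi ihl/b}$, with $\sum_l|\mu_l|^2=1$. Hence
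\[
\vartheta(\tau,r)=\sum_{l=1}^b\mu_l\,\vartheta(\tau',r+Ml/b),\qquad\|\vartheta(\tau,\cdot)\|_1\le C(b/M)^{1/2}.
\]
Interpolating between $L^1$ and $L^2$ in each of the $n$ factors, we get $W(\tau)\le C(b/M)^\kappa$.

(iii) Let $Q=2^{-i}M$. By Dirichlet's theorem, every $\tau$ lies within $T/(bQ)$ of $(T/b)\Z$ for some $b\le Q$. For each $b$ this condition defines a set of density at most $2/Q$. If ${\rm dist}(\tau,\Sigma_i)>D_i$, then $b<T/(QD_i)$. Such $\tau$ therefore have density at most $2T/(Q^2D_i)=\frac18(i+1)^{-2}$. The sum over $i$ is less than $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{counter}}]
We write the proof for $d=2n+3$ and $m=2n+1$. In general, one includes the extra variables in $z$ below, with period $1$, and sets the extra components of $u$ equal to zero.

A point of $\R^d$ is written $X=(t,z)$, with $t=(t_1,t_2)$ and $z=(s,x,y)\in\R\times\R^n\times\R^n$. For maps $v=(v_0,v',v'')$ with values in $\R\times\R^n\times\R^n$, we define $\LL$ by
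\[
\LL\nabla v=\big(\partial_{t_1}v_0-{\rm div}_xv',\ \ \partial_sv'-\nabla_xv_0,\ \ \partial_{t_2}v_0-{\rm div}_yv'',\ \ \partial_sv''-\nabla_yv_0\big).
\]
The function $H={\rm Re}\big(e^{2\pi is}\Theta(t_1,x)\Theta(t_2,y)\big)$ satisfies
\begin{equation}\label{waves}
\partial_s\partial_{t_1}H=\Delta_xH,\qquad\partial_s\partial_{t_2}H=\Delta_yH .
\end{equation}
Its frequencies are bounded independently of $M$. By Bernstein's inequality, the $L^r$ norms of its first and second derivatives are bounded by a constant times that of $H$. The same holds at fixed $t$ for the derivatives in $z$.

\smallskip
\emph{Step 1. The cell problems.} Let $R\ge32$ be a parameter; until it is fixed, constants do not depend on it. Since $\kappa-2/q>2$, there is a multiple $T_1$ of $2T$ with
\[
RT\le RM^{\kappa-2/q}\le T_1\le2RM^{\kappa-2/q}.
\]
The set $E=\{N\le2\langle N\rangle\}$ is $T$-periodic and has density at least $1/2$. Let $\phi$ be the $T_1$-periodic Lipschitz function with $\phi(0)=0$, $\phi'=\gamma1_E$ on $(0,T_1/2)$ and $\phi'=-\gamma1_E$ on $(T_1/2,T_1)$. Here $\gamma\le4/T_1$ is chosen so that $\phi(T_1/2)=1$.

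Set $u=\phi(t_1)\nabla_zH$. By \eqref{waves}, $\LL\nabla u=(\phi'(t_1)\partial_sH,0,0,0)$. Since $N\le C$ on $E$, Lemma \ref{talbot}(i) gives
\begin{equation}\label{test}
\|\nabla u\|_{2+2/n}\le C,\qquad\|\LL\nabla u\|_q^q\le CT_1^{-q}M^{q\kappa-2}\le CR^{-q}.
\end{equation}
Let $A=\nabla u\,1_{\{|\nabla u|\le R\}}$ and $S=\{X:{\rm dist}(t_2,T\Z)\le1\}$, and define
\[
g^M(X,\xi)=R^2+|\xi-A(X)|^2+|\LL\xi|^q,\qquad f^M(X,\xi)=g^M(X,\xi)+1_S(X)|\LL\xi|^q .
\]
These integrands satisfy \eqref{growth} with $\alpha=1/2$ and $\beta=3R^2$. They are periodic, with cell
\[
Y=(0,T_1)\times(0,T)\times(0,1)\times(0,M)^{2n}.
\]
Let $\mathfrak m(f^M)$ be the minimum of $\langle f^M(\cdot,\nabla v)\rangle$ over $Y$-periodic maps $v\in H^1_{\rm loc}$, and define $\mathfrak m(g^M)$ likewise. From now on $v$ is a minimizer for $f^M$, so that
\begin{equation}\label{gap}
\mathfrak m(f^M)\ge\mathfrak m(g^M)+\langle1_S|\LL\nabla v|^q\rangle .
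\end{equation}
By \eqref{test} we have $\|\nabla u-A\|_2^2\le CR^{-2/n}$. Comparing the energy of $v$ with that of $u$, we obtain
\begin{equation}\label{near}
\|\nabla v-\nabla u\|_2+\|\LL\nabla v\|_q\le\omega(R),
\end{equation}
where $\omega(R)$ is independent of $M$ and tends to $0$ as $R\to+\infty$.

\smallskip
\emph{Step 2. The amplitude of the wave.} Denote by $\langle\cdot\rangle_z$ the mean in $z$, and put
\[
c(t)=\frac1{2\pi^2}\langle v_0\,\partial_sH\rangle_z,\qquad\epsilon(t)=\|\LL\nabla v(t,\cdot)\|_q .
\]
With $u$ in place of $v$, the first expression equals $\phi(t_1)$. An integration by parts in $s$ and \eqref{near} therefore give
\begin{equation}\label{bulk}
\langle|c(t)-\phi(t_1)|\rangle\le C\omega(R).
\end{equation}
By \eqref{waves} and integration by parts in $z$,
\[
2\pi^2\partial_{t_1}c=\big\langle(\partial_{t_1}v_0-{\rm div}_xv')\,\partial_sH+(\partial_sv'-\nabla_xv_0)\cdot\nabla_xH\big\rangle_z ,
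\]
and an analogous identity holds for $\partial_{t_2}c$. H\"older's and Bernstein's inequalities yield
\begin{equation}\label{rigid}
|\nabla c(t)|\le C\,W(t_1)W(t_2)\,\epsilon(t).
\end{equation}

\smallskip
\emph{Step 3. Propagation along the net.} Let $\bar c(t)$ be the mean of $c$ over $t+[-1,1]^2$. Given $t\in\mathcal G^2$, set $t^{-1}=t$. For $0\le i\le J$ let $t^i$ be a point of $\Sigma_i\times\Sigma_i$ nearest to $t$. Join $t^{i-1}$ to $t^i$ by a horizontal segment followed by a vertical one, and let $\Pi_i$ be the sum of this path and $[-1,1]^2$.

The set $\Pi_i$ has area at most $CD_i$ and lies in the disc $B_{CD_i}(t)$. On $\Pi_i$ the product of the two factors $W$ in \eqref{rigid} is at most $C2^{-i\kappa}$. This follows from Lemma \ref{talbot}(ii) if $i\ge1$, and from $W\le1$ if $i=0$. By H\"older's inequality,
\[
|\bar c(t^i)-\bar c(t^{i-1})|\le C\int_{\Pi_i}|\nabla c|\le C2^{-i\kappa}D_i^{1+1/q}\Big(\fint_{B_{CD_i}(t)}\epsilon^q\Big)^{1/q}.
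\]
The mean over $t$ of the last factor is at most $\|\LL\nabla v\|_q$. The coefficients in front of it are summable in $i$, because $2+2/q<3\le\kappa$. Adding these estimates, and using \eqref{near}, \eqref{bulk} and $|\phi'|\le4/R$, we get
\begin{equation}\label{chain}
\big\langle1_{\mathcal G^2}(t)\,|\bar c(t^J)-\phi(t_1)|\big\rangle\le C\omega(R)+4/R .
\end{equation}
As $\Sigma_J=T\Z$ and $c$ is $T$-periodic in $t_2$, the number $\bar c(t^J)$ is a value of the function $\bar c(\cdot,0)$.

We have $\phi\le1/4$ on $[0,T_1/16]$ and $\phi\ge3/4$ on $[T_1/2,9T_1/16]$. Each of these intervals has length at least $2T$. By Lemma \ref{talbot}(iii), for each of them the points of $\mathcal G^2$ with $t_1$ in that interval fill at least a fixed fraction of $(0,T_1)\times(0,T)$. We can therefore fix $R$, independently of $M$, so large that \eqref{chain} forces $\bar c(\cdot,0)$ to take both a value at most $3/8$ and a value at least $5/8$. Then \eqref{rigid} and Lemma \ref{talbot}(ii) with $i=J$ give
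\[
\frac14\le\int_0^{T_1}\!\!\int_{-1}^1|\nabla c|\,dt_2\,dt_1
\le CM^{-\kappa}T_1^{1-1/q}\big(T_1T\langle1_S|\LL\nabla v|^q\rangle\big)^{1/q}
\le CR\,\langle1_S|\LL\nabla v|^q\rangle^{1/q}.
\]
By \eqref{gap}, there is $c_0>0$, independent of $M$, with $\mathfrak m(f^M)\ge\mathfrak m(g^M)+c_0$.

\smallskip
\emph{Step 4. Passage to $\Gamma$-limits.} The two minima are at most $2R^2$. Choose $M=M_k\to+\infty$ along which they converge, to $\mathfrak m_f$ and $\mathfrak m_g$ respectively. Then $\mathfrak m_f\ge\mathfrak m_g+c_0$.

The stress $\sigma=\partial_\xi f^M(\cdot,\nabla v)$ has the form $\sigma'+\LL^T\sigma''$, with $\sigma'\in L^2_{\rm loc}$ and $\sigma''\in L^{q'}_{\rm loc}$. We test the Euler--Lagrange equation with smooth periodic maps and with $v$ itself. This shows that ${\rm div}\,\sigma=0$ and $\langle\sigma:\nabla v\rangle=0$. Hence the convex conjugate of $f^M$ satisfies $\langle(f^M)^*(\cdot,\sigma)\rangle=-\mathfrak m(f^M)$. For all $\zeta=\zeta'+\LL^T\zeta''$ we have
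\[
|\zeta|-C\le(f^M)^*(X,\zeta)\le C\big(|\zeta'|^2+|\zeta''|^{q'}\big).
\]
Mollifying $\sigma$, we thus obtain smooth, periodic, divergence-free fields $\sigma_k$ with
\[
\langle(f^{M_k})^*(\cdot,\sigma_k)\rangle\to-\mathfrak m_f,\qquad|\langle\sigma_k\rangle|\le C .
\]
Each row of $\sigma_k-\langle\sigma_k\rangle$ is the divergence of a smooth, periodic, skew-symmetric matrix field. Consequently there are constants $C_k$ such that
\begin{equation}\label{divcurl}
\Big|\int_U\chi\,\big(\sigma_k(X/\e)-\langle\sigma_k\rangle\big):\nabla w\,dX\Big|\le C_k\,\e\,\|\nabla\chi\|_\infty\int_U|\nabla w|\,dX
\end{equation}
for all balls $U$, all $\chi\in C^\infty_c(U)$ and all $w\in W^{1,1}(U;\R^m)$.

Let $w_k$ be a minimizer for $\mathfrak m(g^{M_k})$. Choose $\e_k>0$ such that $\e_k(C_k+{\rm diam}\,Y+\|w_k\|_1)\to0$, where $Y$ is the cell for $M=M_k$, and set
\[
f_k(X,\xi)=f^{M_k}(X/\e_k,\xi),\qquad g_k(X,\xi)=g^{M_k}(X/\e_k,\xi),\qquad S_k=\e_kS .
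\]
Let $U$ be a ball. The set $S$ has density $2/T$ and the rescaled cells shrink to points, so $|S_k\cap U|\to0$. The maps $\e_kw_k(X/\e_k)$ tend to $0$ in $L^1(U;\R^m)$, and they show that $\Gamma\text{-}\limsup_kG_k(0,U)\le\mathfrak m_g|U|$.

Finally, let $u_k\to0$ in $L^1(U;\R^m)$ with $F_k(u_k,U)$ bounded along a subsequence, and let $\chi\in C^\infty_c(U;[0,1])$. By the Fenchel inequality,
\[
F_k(u_k,U)\ge\int_U\chi\,\sigma_k\Big(\frac X{\e_k}\Big):\nabla u_k\,dX-\int_U\chi\,(f^{M_k})^*\Big(\frac X{\e_k},\sigma_k\Big(\frac X{\e_k}\Big)\Big)dX .
\]
The first integral tends to $0$ along that subsequence, by \eqref{divcurl}, the bound on $\langle\sigma_k\rangle$, and the convergence of $u_k$. The second tends to $-\mathfrak m_f\int_U\chi\,dX$. Letting $\chi$ increase to $1$, we obtain $\Gamma\text{-}\liminf_kF_k(0,U)\ge\mathfrak m_f|U|$, which concludes the proof.
\end{proof}

\end{document}
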